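# Self-equivalences of connected sums of products of spheres: the stable cohomology in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stable rational cohomology of the classifying space of homotopy automorphisms, relative to a disk, for all simply connected connected sums of products of two spheres. For sums of $S^k\times S^l$ this extends a theorem of Stoll from $3\le k<l\le 2k-2$ to all $2\le k<l$. His formula remains true exactly when $l\le 2k-1$. Beyond that, a second Lie graph complex contributes, of the opposite parity and with bounded valence. For $k=1$ we show that the stable cohomology is infinite-dimensional in degree $l$.

## 1 Introduction

Consider the manifold
$$M^{k,l}_{g,1}=\#_g(S^k\times S^l)\setminus \mathring D^{k+l}$$
and the monoid $\mathrm{aut}_\partial(M^{k,l}_{g,1})$ of its homotopy automorphisms that restrict to the identity on the boundary. Extending by the identity gives stabilization maps
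$$H^*(B\mathrm{aut}_\partial(M^{k,l}_{g+1,1});\mathbb Q)\longrightarrow H^*(B\mathrm{aut}_\partial(M^{k,l}_{g,1});\mathbb Q).\tag{1}$$
Their limit, the *stable cohomology*, is the ring of those characteristic classes of fibrations with trivialized boundary that are defined compatibly for all $g$.

Berglund–Madsen [BM] computed this ring for $3\le k=l$, and Stoll [Sto] for $3\le k<l\le 2k-2$. In both cases it is freely generated by Borel classes and by the cohomology of a Lie graph complex $\mathrm{GC}^{d-2}$ that depends only on $d=k+l$. Our main result removes the upper bound on $l$ and admits $k=2$. The answer has an additional factor, which depends on $k$ and $l$ separately.

**Theorem 1.1** (see Theorem 5.4). *Let $2\le k<l$ and $g\ge2$, and set*
$$d=k+l,\qquad r=\Big\lceil\frac{l-1}{k-1}\Big\rceil,\qquad \alpha=\frac{r(k-1)-l+2}{r+1}>0 .$$
*In all degrees that are $\le g-2$ and $<2\alpha g$ there is an isomorphism of graded algebras*
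$$H^*(B\mathrm{aut}_\partial(M^{k,l}_{g,1});\mathbb Q)\cong H^*(\mathrm{GL}(\mathbb Z);\mathbb Q)\otimes\Lambda\big(H_*(\mathrm{GC}^{d-2})^\vee\big)\otimes\Lambda\big(H_*(\mathrm{GC}^{d-1}_{\le r})^\vee\big)$$
*that commutes with stabilization. In particular the right hand side is the stable cohomology.*

Here $\Lambda$ is the free graded commutative algebra. The complex $\mathrm{GC}^m$ is spanned by connected graphs whose vertices have valence at least three and are decorated by the cyclic Lie operad. Vertices have degree $1-m$, edges have degree $m$, and the differential contracts edges. The complex $\mathrm{GC}^m_{\le r}$ is its quotient by the graphs with a vertex of valence greater than $r$. Precise definitions are in Section 2.

By work of Kontsevich [Kon] and Lazarev–Voronov [LV], the part $\mathrm{GC}^m_h$ spanned by graphs of genus $h$ satisfies
$$H_p(\mathrm{GC}^m_h)^\vee\cong H_{(m+2)(h-1)-p}(\mathrm{Out}(F_h);{\det}^{\otimes m}).$$
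The valence bound is vacuous when $2h\le r$. So for large $l/k$, the untwisted and the twisted homology of $\mathrm{Out}(F_h)$ both give characteristic classes for the same manifold.

*Remark.* If $l\le 2k-2$, then $r=2$ and $2\alpha>1$. The last factor is then trivial, and Theorem 1.1 is the main theorem of [Sto], with the same range.

We show that the last factor is non-trivial for every $r\ge3$, which has the following consequence.

**Corollary 1.2.** *Let $2\le k<l$. The stable cohomology is isomorphic to $H^*(\mathrm{GL}(\mathbb Z);\mathbb Q)\otimes\Lambda(H_*(\mathrm{GC}^{d-2})^\vee)$ if and only if $l\le 2k-1$.*

The summands may also be of different types. Fix $2\le k_1<\dots<k_c\le d/2$. For $\mathbf g=(g_1,\dots,g_c)$, let $M_{\mathbf g}$ be the connected sum of $g_i$ copies of $S^{k_i}\times S^{d-k_i}$ for each $i$, with an open disk removed. Put $k=k_c$ and $l=d-k$, and define $r$ as above. Let $\mathcal B=H^*(\mathrm{GL}(\mathbb Z);\mathbb Q)^{\otimes c}$ if $k<l$. If $k=l$, replace the last factor by the cohomology of $\mathrm{Sp}_\infty(\mathbb Z)$ for odd $k$, and by that of $\mathrm O_{\infty,\infty}(\mathbb Z)$ for even $k$.

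**Theorem 1.3** (see Theorem 5.4). *As all $g_i$ tend to infinity, the algebra $H^*(B\mathrm{aut}_\partial(M_{\mathbf g});\mathbb Q)$ stabilizes, in a range linear in $\min_i g_i$, to*
$$\mathcal B\otimes\Lambda\big(H_*(\mathrm{GC}^{d-2})^\vee\big)\otimes\Lambda\big(H_*(\mathrm{GC}^{d-1}_{\le r})^\vee\big).$$

Thus the graph classes depend only on the summand whose factors are closest in dimension.

Two restrictions remain in Theorem 1.1 that one might hope to remove: the bound $2\alpha g$ and the hypothesis $k\ge2$. Neither can be dropped.

**Theorem 1.4** (see Section 5.3). *In the situation of Theorem 1.1, assume that $\alpha<\frac12$, that $r\ge7$, and that $rk+l$ is odd. Then for infinitely many $g$ the number $2\alpha g$ is an integer and the map (1) is not surjective in that degree.*

For example, if $k=2$ and $l\ge9$ is odd, then the optimal slope of the stable range is $2/l$.

**Theorem 1.5** (see Section 6). *For every $l\ge2$ the vector space $\mathrm{colim}_g\,H_l(B\mathrm{aut}_\partial(M^{1,l}_{g,1});\mathbb Q)$ is infinite-dimensional.*

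**Sketch of the proof of Theorems 1.1 and 1.3.** We begin as in [BM] and [Sto]. The algebraic models of Berglund–Zeman [BZ] and Berglund–Stoll [BS], the stable cohomology of arithmetic groups, and invariant theory reduce the problem to a complex of graphs with labeled half-edges.

We rewrite this complex as $\mathrm{GC}^{d-2}$ with coefficients in the chains on a finite cell complex $K(G)$ attached to each graph $G$. We then show that $K(G)$ is acyclic unless all vertices of $G$ have valence at most $r$. In that case it has the homology of the unit sphere of $H_1(G;\mathbb R)$, naturally in $G$. The bottom class of this sphere gives $\mathrm{GC}^{d-2}$ and the top class gives $\mathrm{GC}^{d-1}_{\le r}$. The extension between them is an Euler class, which vanishes by an argument of Sullivan [Sul].

**Related work and further research.** Grey [Gre] proved homological stability for mixed sums whose summands all satisfy $3\le k\le l\le 2k-2$. Fu–Wu [FW] recently carried the calculation of Berglund–Madsen over to $k=l=2$, for block diffeomorphisms. We know of no earlier computation of the stable cohomology of homotopy automorphisms for $l\ge 2k-1$ or for mixed sums.

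The change of parity has a precedent for undecorated graphs. Willwacher [Wil2] and Živković [Živ] showed that directed graphs without directed cycles, respectively with at least one source, compute the graph homology of the opposite parity; see also Merkulov [Mer]. Proposition 4.3 is a geometric counterpart of Živković's theorem. The idea of absorbing bivalent vertices into edges is from [Wil1, Appendix K] and [Sto, §4].

We do not claim that the bound $g-2$ is optimal, and we prove optimality of $2\alpha g$ only in the cases of Theorem 1.4. We also do not determine the full stable cohomology for $k=1$.

**Structure of this paper.** Section 2 introduces graph complexes with coefficients. Section 3 passes from Lie algebra chains to the spaces $K(G)$, and Section 4 computes the resulting homology. Section 5 proves the results on simply connected manifolds. Section 6 treats $k=1$ and is independent of the others.

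## 2 Preliminaries

Vector spaces, chains and homology are over $\mathbb Q$ unless stated otherwise. We use the Koszul sign rule throughout.

### 2.1 Graph complexes

A *graph* $G$ consists of a finite set $V(G)$ of vertices, a finite set $\mathrm{Fl}(G)$ of flags, a map $v\colon\mathrm{Fl}(G)\to V(G)$, and a free involution $f\mapsto\bar f$ of $\mathrm{Fl}(G)$. The orbits of the involution are the edges. We also regard $f$ as its edge, oriented from $v(f)$ to $v(\bar f)$. The set of flags at a vertex $v$ is denoted $\mathrm{Fl}_v$. The *genus* of a connected graph is the rank of its first homology.

Let $\mathrm{Lie}((S))$ be the value of the cyclic Lie operad on a finite set $S$. For any $s\in S$ it is the space of multilinear Lie words in $S\setminus\{s\}$. For $|S|=2$ it is spanned by the identity, which is symmetric.

Fix an integer $m$. To each vertex assign a symbol $\nu_v$ of degree $1-m$. To each flag assign a symbol $\ell_f$ of degree $m$, subject to $\ell_{\bar f}=(-1)^{m+1}\ell_f$. Since $m(1-m)$ is even, each $\nu_v$ commutes with each $\ell_f$. For a graph with all valences at least two, set
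$$\mathrm{Dec}^m(G)=\bigotimes_{v}\big(\mathbb Q\nu_v\otimes\mathrm{Lie}((\mathrm{Fl}_v))\big)\otimes\bigotimes_{\{f,\bar f\}}\mathbb Q\ell_f .$$

Let $e=\{f,\bar f\}$ be an edge that is not a loop. The *contraction* $d_e\colon\mathrm{Dec}^m(G)\to\mathrm{Dec}^m(G/e)$ moves the degree one element
$$t_f=\nu_{v(f)}\ell_f$$
to the front, erases it, and composes the two Lie decorations along $e$. The symbol $\nu_{v(\bar f)}$ becomes that of the new vertex. Replacing $f$ by $\bar f$ changes the result by $(-1)^{1-m}(-1)^{m+1}=1$. Contractions of two edges forming a forest anticommute, because the edges can be oriented to start at different vertices, and the contractions then erase disjoint odd factors.

**Definition 2.1.** For $h\ge2$, let $\mathcal G_h$ be the category of connected graphs of genus $h$ with all valences at least three. A morphism is a collapse of a forest followed by an isomorphism. For a functor $A$ from $\mathcal G_h$ to chain complexes, set
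$$\mathrm{GC}^m_h(A)=\bigoplus_{[G]}\big(A(G)\otimes\mathrm{Dec}^m(G)\big)_{\mathrm{Aut}(G)},$$
with differential
$$d(a\otimes x)=da\otimes x+(-1)^{|a|}\sum_{e\text{ not a loop}}A(G\to G/e)(a)\otimes d_ex .$$
We write $\mathrm{GC}^m_h=\mathrm{GC}^m_h(\mathbb Q)$ and $\mathrm{GC}^m=\bigoplus_h\mathrm{GC}^m_h$. The subscript $\le r$ denotes the quotient by the graphs with a vertex of valence greater than $r$.

The complex $\mathrm{GC}^m$ is the connected part of the undirected Lie graph complex of [Sto, §4]. Each $\mathcal G_h$ has finitely many isomorphism classes, and $\mathrm{GC}^m_h$ lies in degrees greater than $m(h-1)$. So $\mathrm{GC}^m$ is of finite type for $m\ge1$.

### 2.2 Change of coefficients

Filtering by the number of vertices shows that $\mathrm{GC}^m_h(-)$ preserves quasi-isomorphisms. Hence the homology of $\mathrm{GC}^m_h(A)$ depends only on the isomorphism class of $A$ in the derived category $\mathsf D_h$ of functors from $\mathcal G_h$ to vector spaces.

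**Definition 2.2.** Let $\det_{\le r}$ be the functor on $\mathcal G_h$ that sends $G$ to the top exterior power of $H_1(G)$, placed in degree $h-1$, if all valences of $G$ are at most $r$, and to zero otherwise.

This is a functor because a collapse never lowers the maximal valence. The next lemma is a standard comparison of orientation conventions; compare [GK].

**Lemma 2.3.** *There is an isomorphism $\mathrm{GC}^{m+1}_{h,\le r}\cong\mathrm{GC}^m_h(\det_{\le r})$.*

*Proof.* Order the vertices $v_1,\dots,v_N$ of $G$, and order and orient its edges $f_1,\dots,f_E$. Choose cellular $1$-chains $c_i$ with $\partial c_i=v_i-v_{i-1}$. Define a generator $o$ of $\bigwedge^hH_1(G)$ by
$$c_2\wedge\dots\wedge c_N\wedge o=f_1\wedge\dots\wedge f_E .$$
Send the word $w=\nu_{v_1}\cdots\nu_{v_N}\ell_{f_1}\cdots\ell_{f_E}$ for the parameter $m+1$ to $o\otimes w$ for the parameter $m$, keeping the Lie decorations.

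Degrees match because $E-N=h-1$. Transposing two vertices, transposing two edges, or reversing an edge negates $o$. Each of these operations also acts on $w$ by opposite signs for $m$ and $m+1$. So the map is independent of the choices.

If $f_1$ runs from $v_1$ to $v_2$, its contraction erases $\nu_{v_1}$ and $\ell_{f_1}$ without a sign. Taking $c_2=f_1$ shows that $o$ maps to the generator given by the remaining data. Thus the differentials agree up to the global sign $(-1)^{h-1}$, which can be removed by rescaling in each degree. ∎

## 3 The labeled graph complex

In Sections 3 to 5 we fix $d$ and $k_1,\dots,k_c$ as in the introduction, with the associated numbers $k$, $l$ and $r$. We set
$$m=d-2,\qquad X=\{k_i-1,\ d-k_i-1\mid 1\le i\le c\},\qquad g=\min_i g_i .$$

### 3.1 Coinvariants of Chevalley–Eilenberg chains

Let $H=s^{-1}\tilde H_*(M_{\mathbf g})=\bigoplus_{x\in X}H_x$. The intersection pairing gives a non-degenerate graded antisymmetric form $\langle-,-\rangle$ of degree $-m$ on $H$. Its group of isometries $R$ is the product of the groups $\mathrm{GL}_{g_i}$, with the last factor replaced by $\mathrm{Sp}_{2g_c}$ or $\mathrm O_{g_c,g_c}$ if $k=l$.

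Let $\omega\in\mathbb LH$ be the element of the free graded Lie algebra dual to the form. By [BM, Proposition 6.6], the Lie algebra of derivations annihilating $\omega$ and having no constant term is
$$\mathrm{Der}_\omega(\mathbb LH)\cong s^{-m}\bigoplus_{a\ge2}\mathrm{Lie}((a))\otimes_{\Sigma_a}H^{\otimes a}.$$
The bracket is the sum over all ways of pairing one tensor factor of each argument and composing the two Lie elements there. Let $\mathfrak g$ be the subalgebra spanned by the elements with $a\ge3$ of degree $\ge0$ and those with $a=2$ of degree $>0$.

The Chevalley–Eilenberg complex $C_*(\mathfrak g)=\Lambda(s\mathfrak g)$ is spanned by monomials
$$\bigwedge_v\Big(\nu_v\otimes\xi_v\otimes\bigotimes_{f\in\mathrm{Fl}_v}h_f\Big),\qquad \xi_v\in\mathrm{Lie}((\mathrm{Fl}_v)),\quad h_f\in H\text{ homogeneous}.\tag{2}$$
Put $\beta(u,w)=(-1)^{m|w|}\langle u,w\rangle$. Then $\beta(w,u)=(-1)^{m+1+|u||w|}\beta(u,w)$. So the operation
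$$h_f\otimes h_{f'}\longmapsto\beta(h_f,h_{f'})\,\ell_f,\tag{3}$$
which joins $f$ and $f'=\bar f$ to an edge, does not depend on their order.

Up to a global sign, which we absorb into $\beta$, the signs of the bracket and the differential in [Sto, §§2.7–2.8] are the Koszul signs of the following rule. The differential of (2) is the sum, over all unordered pairs of flags at different vertices, of joining the pair by (3) and contracting the new edge.

**Definition 3.1.** A *labeling* of a graph with all valences at least two is a map $x\colon\mathrm{Fl}(G)\to X$ such that $x(f)+x(\bar f)=m$ for all $f$, and
$$\sum_{f\in\mathrm{Fl}_v}x(f)\ge m$$
at each vertex $v$, with strict inequality if $v$ is bivalent. The *labeled graph complex* is
$$\mathrm{LG}=\bigoplus_{[G,x]}\mathrm{Dec}^m(G)_{\mathrm{Aut}(G,x)},\qquad d=\sum_ed_e,$$
where the sum runs over connected labeled graphs.

Contraction preserves labelings, since the excesses $\sum_f x(f)-m$ of the two merged vertices add up. Allowing disconnected graphs gives the coalgebra $\Lambda(\mathrm{LG})$. The next proposition follows the method of [Kon], [BM, §9] and [Sto, §3].

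**Proposition 3.2.** *There is an injective map of dg coalgebras $\Phi\colon C_*(\mathfrak g)_R\to\Lambda(\mathrm{LG})$ that commutes with stabilization and is bijective in degrees $\le g$.*

*Proof.* Send (2) to the sum, over all perfect matchings of its flags, of the graph obtained by applying (3) to each pair. Label it by $x(f)=|h_f|$. The inequalities in Definition 3.1 are exactly the conditions defining $\mathfrak g$. The map is $R$-invariant and commutes with stabilization.

Both $d\Phi$ and $\Phi d$ are sums over a matching together with one of its pairs joining different vertices. Likewise, applying the coproduct before or after $\Phi$ gives a sum over a matching together with a splitting of the vertices that it respects. Hence $\Phi$ is a map of dg coalgebras.

For fixed vertices, flags and labels, $\Phi$ is induced by
$$\Big(\bigotimes_fH_{x(f)}\Big)_R\longrightarrow\bigoplus_{\text{matchings with }x(f)+x(\bar f)=m}\ \bigotimes_{\{f,\bar f\}}\mathbb Q\ell_f .$$
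This is injective by the first fundamental theorem of invariant theory [Wey]: invariant multilinear functions for $\mathrm{GL}$, $\mathrm{Sp}$ and $\mathrm O$ are spanned by complete contractions. It is surjective if there are at most $2g$ flags. Indeed, given a matching, place a different hyperbolic pair of basis vectors on each of its edges; all other matchings then give zero. Both properties survive tensoring with the vertex decorations and taking coinvariants for a finite group.

Finally, a labeled graph with $N$ vertices and $E$ edges has $E\ge N$. Its degree is therefore $E+(m-1)(E-N)\ge E$. So only graphs with at most $g$ edges occur in degrees $\le g$. ∎

### 3.2 Absorbing the bivalent vertices

Let $\Delta$ be the simplex with vertex set $X$, with the involution $x\mapsto m-x$. For a graph $G$, the space of maps $\mathrm{Fl}(G)\to\Delta$ commuting with the involutions is a product of copies of $\Delta$, one for each edge. Its cells are the families $\sigma$ of non-empty subsets $\sigma(f)\subseteq X$ with $\sigma(\bar f)=m-\sigma(f)$.

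**Definition 3.3.** For $G\in\mathcal G_h$, let $K_X(G)$ be the union of the cells that satisfy
$$\sum_{f\in\mathrm{Fl}_v}\min\sigma(f)\ge m\qquad\text{for all }v\in V(G).\tag{4}$$

This is a subcomplex. Since $\min\sigma(f)+\min\sigma(\bar f)\le m$, forgetting the coordinate of a non-loop edge $e$ gives a cellular map $K_X(G)\to K_X(G/e)$. So $K_X$ is a functor on $\mathcal G_h$, and so is its cellular chain complex $C_*(K_X)$.

**Proposition 3.4.** *There is an isomorphism $\mathrm{LG}\cong\bigoplus_{h\ge2}\mathrm{GC}^m_h(C_*(K_X))$.*

*Proof.* A cycle of $N$ bivalent vertices has no labeling: its labels would sum to $Nm$ when counted by edges, and to more when counted by vertices. So every connected labeled graph is a subdivision of a unique $G\in\mathcal G_h$ with $h\ge2$.

Suppose that the oriented edge $f$ of $G$ is subdivided into $f_0,\dots,f_j$, with labels $x_0,\dots,x_j$. The conditions at the bivalent vertices say that $x_0<\dots<x_j$. Put $\sigma(f)=\{x_0,\dots,x_j\}$. The label at $v(f)$ is $\min\sigma(f)$, so the remaining conditions are (4). Hence labeled subdivisions of $G$ correspond to cells of $K_X(G)$. We identify
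$$(-1)^j\,t_{f_1}\cdots t_{f_j}\,\ell_{f_0}\quad\text{with}\quad[x_0,\dots,x_j]\otimes\ell_f .$$

Reversing $f$ multiplies the left side by $-1$ to the power
$$(1-m)\binom j2+m\binom{j+1}2+(m+1)(j+1)\equiv\binom{j+1}2+m+1\pmod 2 .$$
This is also the sign for reversing the $j+1$ vertices of the simplex and reversing $\ell_f$. So the identification is independent of orientations, and hence natural for isomorphisms.

Together with $\nu_{v(f)}$, the factors belonging to $f$ read
$$[x_0,\dots,x_j]\otimes\nu_{v(f)}\ell_f=t_{f_0}t_{f_1}\cdots t_{f_j}.$$
For $j\ge1$, contracting $f_i$ therefore deletes $x_i$ with the sign $(-1)^i$. This also holds when $f$ is a loop of $G$, and gives the cellular differential. For $j=0$ and $f$ not a loop, we get the contraction in $G$. This is the second term of Definition 2.1, because forgetting a simplex factor kills the cells that have positive dimension in it. ∎

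## 4 The two undirected graph complexes

We now determine $C_*(K_X)$ in $\mathsf D_h$. Cellular and singular chains are naturally quasi-isomorphic for cellular maps, so we may use either.

### 4.1 Reduction to the innermost degrees

**Lemma 4.1.** *The inclusion $K_{\{k-1,l-1\}}(G)\subseteq K_X(G)$ is a homology isomorphism.*

*Proof.* Suppose $c\ge2$, and let $p<q$ be the two smallest elements of $X$, so that $q\le m/2$. By induction it suffices to treat the inclusion $K_{X'}(G)\subseteq K_X(G)$ for $X'=X\setminus\{p,m-p\}$.

For a cell $\sigma$ let $T(\sigma)=\{f\mid p\in\sigma(f)\}$. The cells of $K_{X'}(G)$ are those with $T(\sigma)=\emptyset$. Filter the relative chains by $|T(\sigma)|$. The associated graded is a sum of complexes $C_T$, one for each non-empty set $T$ of flags. We show that each is acyclic.

We claim that some $f\in T$ has one of the following properties:

1. $\bar f\in T$;
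2. there is a flag $f'\neq\bar f$ at $v(\bar f)$ with $f'\notin T$.

Otherwise, for each $f\in T$, the flag $\bar f$ is the only flag at $v(\bar f)$ outside $T$. The vertices $v(\bar f)$ are then pairwise distinct, and each carries at least two flags of $T$. This gives $|T|\ge2|T|$, a contradiction.

Fix such an $f$. Inserting $q$ into $\sigma(f)$, and $m-q$ into $\sigma(\bar f)$, does not change $T(\sigma)$. It also preserves (4). Indeed, the only minimum that can change is that of $\sigma(\bar f)$, which can only become $m-q$. In case 1 this does not happen. In case 2 we have $\min\sigma(f')\ge q$, so the sum at $v(\bar f)$ is still at least $m$. Thus the usual cone operator, which inserts the vertex $q$ into the simplex $\sigma(f)$, is a contracting homotopy of $C_T$. ∎

If $k=l$, then $K_{\{k-1\}}(G)$ is a point. We assume $k<l$ in the next two subsections.

### 4.2 The sphere of cycles

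Identify the simplex on $\{k-1,l-1\}$ with $[-1,1]$, with $l-1$ corresponding to $1$. For an arbitrary graph $G$ and a subset $U\subseteq V(G)$, let $K(G,U)$ be the space of maps $y\colon\mathrm{Fl}(G)\to[-1,1]$ such that $y(\bar f)=-y(f)$ for all $f$, and every $v\in U$ has a flag with $y(f)=1$.

Condition (4) holds at a vertex as soon as one of the minima there is $l-1$. If all are $k-1$ and the valence is $a$, it says $a(k-1)\ge m$, which means $a>r$. Hence
$$K_r(G):=K_{\{k-1,l-1\}}(G)=K(G,\{\text{vertices of valence}\le r\}).$$

We also put $K_\infty(G)=K(G,V(G))$. This is a subfunctor of $K_r$. Indeed, at most one flag of a collapsed edge has value $1$, so one of its two ends supplies another flag with value $1$.

**Lemma 4.2.** *If every component of $G$ has a vertex outside $U$, then $K(G,U)$ is contractible.*

*Proof.* For $U=\emptyset$ the space is a cube. Otherwise choose $f$ with $v(f)\in U$ and $v(\bar f)\notin U$. Increasing $y(f)$ to $1$ is a deformation retraction onto a copy of $K(G\setminus\{f,\bar f\},U\setminus\{v(f)\})$. This pair satisfies the hypothesis again, so we conclude by induction on $|U|$. ∎

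View $H_1(G;\mathbb R)$ as the space of maps $z\colon\mathrm{Fl}(G)\to\mathbb R$ with $z(\bar f)=-z(f)$ and with sum zero at each vertex. Let $S(G)\cong S^{h-1}$ be its space of rays. Morphisms of $\mathcal G_h$ act on it by forgetting coordinates, which gives homeomorphisms.

**Proposition 4.3.** *There is a natural zig-zag of homology isomorphisms $K_\infty(G)\leftarrow Z(G)\to S(G)$.*

*Proof.* Set
$$Z(G)=\{(y,[z])\in K_\infty(G)\times S(G)\mid y(f)=1\text{ whenever }z(f)>0\}.$$
This is a subfunctor of the product. Realizing $S(G)$ as the unit sphere of the $\ell^1$-norm shows that $Z(G)$ is a compact polyhedron. By the Vietoris–Begle theorem it suffices to prove that both projections have non-empty contractible fibers.

The fiber over $y$ is the space of rays in the closed convex cone of cycles with $z(f)\le0$ whenever $y(f)\ne1$. This cone contains no line, because every edge has a flag with $y(f)\neq1$. It is also non-zero. To see this, start at any vertex and keep leaving along a flag with value $1$. This walk never backtracks, so it eventually closes up to an embedded cycle, which lies in the cone. Hence the fiber is a non-empty convex polytope.

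Now fix $[z]$. On the edges in the support of $z$ the value of $y$ is prescribed. Each vertex of the support has a flag with $z(f)>0$, so its condition holds automatically. The fiber is therefore $K(G',U)$, where $G'$ is obtained by deleting the edges of the support, and $U$ is the set of vertices not on the support. Since $G$ is connected and $z\ne0$, Lemma 4.2 applies. ∎

### 4.3 The splitting

The following is Sullivan's argument [Sul] for the vanishing of the Euler class of a flat bundle with integral monodromy, written for functors.

**Lemma 4.4.** *The augmentation $C_*(S)\to\mathbb Q$ has a section in $\mathsf D_h$.*

*Proof.* Consider the functors $W=H_1(-;\mathbb R)$, $W_{\mathbb Z}=H_1(-;\mathbb Z)$ and $\mathbb T=W/W_{\mathbb Z}$. The augmentation is isomorphic in $\mathsf D_h$ to $C_*(W\setminus0)\to C_*(W)$. So we must show that the map $\mathbb Q\to C_*(W,W\setminus 0)$ given by the origin is zero in $\mathsf D_h$.

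By excision, the maps of pairs
$$(W,W\setminus0)\longleftarrow\big((W\setminus W_{\mathbb Z})\cup0,\ W\setminus W_{\mathbb Z}\big)\longrightarrow(\mathbb T,\mathbb T\setminus0)$$
are homology isomorphisms. We may therefore replace $W$ by $\mathbb T$.

Let $i_0,i_1\colon\mathbb Q\to C_*(\mathbb T)$ be given by the origin and by the average of the points of order exactly two. They agree after composition with multiplication by $2$ on $\mathbb T$, which is a natural rational homology isomorphism. Hence $i_0=i_1$ in $\mathsf D_h$. Since $i_1$ factors through $C_*(\mathbb T\setminus0)$, the claim follows. ∎

We now allow $k=l$ again.

**Theorem 4.5.** *There is an isomorphism $H_*(\mathrm{LG})\cong H_*(\mathrm{GC}^m)\oplus H_*(\mathrm{GC}^{m+1}_{\le r})$.*

*Proof.* By Proposition 3.4 and Lemma 2.3 it suffices to show that $C_*(K_X)\cong\mathbb Q\oplus\det_{\le r}$ in $\mathsf D_h$. If $k=l$, then $r=1$ and $\det_{\le r}=0$, so this is Lemma 4.1. If $k<l$, that lemma lets us replace $K_X$ by $K_r$.

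The augmentation of $C_*(K_\infty)$ has a section by Proposition 4.3 and Lemma 4.4. Composing with $K_\infty\subseteq K_r$ gives a section for $K_r$. Thus $C_*(K_r)\cong\mathbb Q\oplus\tilde C_*(K_r)$.

If $G$ has a vertex of valence greater than $r$, then $K_r(G)$ is contractible by Lemma 4.2. Otherwise $K_r(G)=K_\infty(G)$, and by Proposition 4.3 its reduced homology is naturally $\bigwedge^hH_1(G)$ in degree $h-1$. So the homology of $\tilde C_*(K_r)$ is the functor $\det_{\le r}$. A complex with homology in a single degree is isomorphic to that homology in $\mathsf D_h$. ∎

### 4.4 Non-triviality of the second summand

**Proposition 4.6.** *For all $m$ and all $r\ge3$, the complex $\mathrm{GC}^m_{h,\le r}$ has non-zero homology for infinitely many $h$.*

*Proof.* For every $j\ge3$ there are infinitely many connected simple $j$-regular graphs without non-trivial automorphisms [Bol]. If $r=3$ the differential vanishes, and such graphs with $j=3$ give non-zero classes.

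Let $r\ge4$. Take such a graph $G_0$ with $j=r-1$, and number its vertices $1,\dots,N$. Let $G_1$ be obtained by adding a loop at each vertex. The only automorphisms of $G_1$ are the reversals of loops.

*A cocycle.* Let $G'$ be a graph with $2N$ vertices, all of valence at most $r$. For $x\in\mathrm{Dec}^m(G')$ set
$$\Pi(x)=\sum d_{e_1}\cdots d_{e_N}x\ \in\ \mathrm{Dec}^m(G_1)_{\mathrm{Aut}(G_1)} .$$
The sum runs over the sets of $N$ disjoint non-loop edges whose contraction gives a graph isomorphic to $G_1$, and $e_i$ is the edge that becomes the $i$-th vertex.

We claim that $\Pi\circ d=0$ on $\mathrm{GC}^m_{\le r}$. In each term of $\Pi\circ d$, the edge $e$ contracted by $d$ meets exactly one $e_i$, and the tree $e\cup e_i$ collapses to a vertex of valence $r+1$. Contracting $e_i$ alone therefore creates a vertex of valence at most $r$. So the term with $e$ and $e_i$ exchanged also occurs, and the two cancel.

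*A cycle.* At each vertex $v$ of $G_0$ choose a flag $w_v$, such that no two chosen flags form an edge. This is possible: pick a cycle, orient it, and let every other vertex point towards it. Detach $w_v$ from $v$, attach it to a new vertex $u_v$, and join $v$ to $u_v$ by two parallel edges. Call the result $G$.

The vertices $v$ have valence $r$ in $G$, and each edge meets one of them. So every contraction vanishes in $\mathrm{GC}^m_{\le r}$, and every decoration of $G$ is a cycle.

Let $p,q$ be the flags at $v$ on the parallel edges. Take another flag at $v$ as output, and let $Y$ be a right-normed Lie monomial in the remaining $r-3\ge1$ flags. Decorate $v$ by $[p,[q,Y]]+\eta[q,[p,Y]]$. Decorate $u_v$ by $[w_v,\bar q]$, with output $\bar p$. Choose $\eta=\pm1$ so that the resulting $x\in\mathrm{Dec}^m(G)$ is invariant under exchanging each pair of parallel edges.

*The pairing.* Every vertex of $G_1$ has a loop, so a term of $\Pi(x)$ must contract one edge of each parallel pair. The $2^N$ terms are equal by invariance.

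Contract the edges $\{p,\bar p\}$ and expand the new decorations in the basis of right-normed monomials with the same last letter as $Y$. Then $[w_v,[\bar q,[q,Y]]]$ has coefficient $1$, while $[w_v,[q,[\bar q,Y]]]$ has coefficient $0$. So neither symmetrizing nor antisymmetrizing in $q,\bar q$ kills the decoration. Hence $\Pi(x)\neq0$. ∎

## 5 Connected sums of products of spheres

Let $\Gamma\subseteq R(\mathbb Q)$ be the image of $\pi_0\mathrm{aut}_\partial(M_{\mathbf g})$ under the action on homology.

**Proposition 5.1** (Berglund–Zeman, Berglund–Stoll). *The group $\Gamma$ is arithmetic, and there is an isomorphism of graded algebras*
$$H^*(B\mathrm{aut}_\partial(M_{\mathbf g}))\cong H^*(\Gamma;H^*_{CE}(\mathfrak g))$$
*that commutes with stabilization.*

*Proof.* We use [BS, Theorems C and E, Corollaries D and G], in the form for self-equivalences given in [BS, §4.6]. They give such an isomorphism for a simply connected manifold $M$ with boundary a sphere. The group is the image of $\pi_0\mathrm{aut}_\partial(M)$ in the maximal reductive quotient of the group of relative rational self-equivalences, where it is arithmetic. The Lie algebra consists of the derivations of the minimal Quillen model that annihilate $\omega$ and either have positive degree, or are cycles of degree zero acting trivially on the semisimplification of $H$. The isomorphism is compatible with boundary connected sums when the homology representations are semisimple.

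Our manifold is homotopy equivalent to a wedge of spheres, so its model is $\mathbb LH$ with zero differential. Every element of $R$ acts on this model and fixes $\omega$, and $H$ is a semisimple representation of $R$. Hence the reductive quotient is $R$ and the Lie algebra is $\mathfrak g$. ∎

### 5.1 Reduction to invariants

**Theorem 5.2** (Borel [Bor2], Li–Sun [LS, Example 1.10], Tshishiku [Tsh, Theorems 1 and 2]). *Let $\Gamma'$ be $\mathrm{SL}_n(\mathbb Z)$ with $n\ge2$, or a subgroup of finite index in $\mathrm{Sp}_{2n}(\mathbb Z)$ or $\mathrm{SO}_{n,n}(\mathbb Z)$ with $n\ge4$. Let $p\le n-2$. Then $H^p(\Gamma';W)=0$ for every non-trivial irreducible algebraic representation $W$ of the ambient group. Moreover, restriction from $\mathrm{GL}(\mathbb Z)$, $\mathrm{Sp}_\infty(\mathbb Z)$ or $\mathrm O_{\infty,\infty}(\mathbb Z)$, respectively, is an isomorphism onto $H^p(\Gamma';\mathbb Q)$.*

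From now on assume $g\ge2$, and $g\ge4$ if $k=l$. Set
$$\alpha=\inf\Big\{\frac{1-m+x_1+\dots+x_a}{a}\ \Big|\ a\ge3,\ x_i\in X,\ \sum_ix_i\ge m\Big\}.\tag{5}$$
Each numerator is at least $\max(1,1-m+a)\ge a/m$. Hence $\alpha\ge1/m$.

**Proposition 5.3.** *The natural map*
$$\mathcal B^p\otimes H^q_{CE}(\mathfrak g)^\Gamma\longrightarrow H^p(\Gamma;H^q_{CE}(\mathfrak g))$$
*is an isomorphism for $p\le g-2$. Furthermore $H^q_{CE}(\mathfrak g)^\Gamma=H^q_{CE}(\mathfrak g)^R$ for $q<2g\min(\alpha,1)$.*

*Proof.* The boundary of $M_{\mathbf g}$ represents a sum of Whitehead products $\sum_j[a_j,b_j]$, with one term for each summand. For a fixed type of summand, act on the $a_j$ by an element of $\mathrm{GL}_{g_i}(\mathbb Z)$ and on the $b_j$ by its inverse transpose. This defines a self-equivalence of the wedge of spheres. It fixes the boundary class by bilinearity, so it can be deformed to fix the boundary. If $k=l$ is even, the same holds for the exchange of one middle-dimensional $a_j$ with $b_j$.

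Thus $\Gamma$ is the product of the groups $\mathrm{GL}_{g_i}(\mathbb Z)$ for $k_i<d/2$ and, if $k=l$, of a subgroup of finite index in $\mathrm{Sp}_{2g_c}(\mathbb Z)$ or $\mathrm O_{g_c,g_c}(\mathbb Z)$. In the orthogonal case this subgroup is not contained in $\mathrm{SO}$.

Let $\Gamma'\subseteq\Gamma$ be the subgroup on which all factors have determinant one. Theorem 5.2 and the Künneth formula give the first claim for $\Gamma'$. Taking invariants under the finite group $\Gamma/\Gamma'$ gives it for $\Gamma$.

By Borel density [Bor1], the Zariski closure of $\Gamma$ is cut out of $R$ by the equations $\det_i^2=1$ on the general linear factors. So the $\Gamma$-invariants are the sum of the eigenspaces of $R$ for the characters $\prod_i\det_i^{2n_i}$ with $n_i\in\mathbb Z$. The action of scalar matrices shows that a non-trivial such character occurs in $H^{\otimes b}$ only if $b\ge2g$.

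A generator of $s\mathfrak g$ with $a$ tensor factors has degree at least $\alpha a$ if $a\ge3$, and at least $a$ if $a=2$. Hence a monomial of degree $q$ has at most $q/\min(\alpha,1)$ tensor factors. This proves the second claim. ∎

### 5.2 The main theorem

**Theorem 5.4.** *Let $g=\min_i g_i\ge2$, with $g\ge4$ if $k=l$, and let $\alpha\ge 1/(d-2)$ be as in (5). There is a map of graded algebras*
$$\mathcal B\otimes\Lambda\big(H_*(\mathrm{GC}^{d-2})^\vee\oplus H_*(\mathrm{GC}^{d-1}_{\le r})^\vee\big)\longrightarrow H^*(B\mathrm{aut}_\partial(M_{\mathbf g});\mathbb Q)$$
*that commutes with stabilization. It is injective in degrees $\le g-2$, and bijective in those of these degrees that are $<2\alpha g$.*

*Proof.* Taking $R$-invariants is exact on algebraic representations. So the dual of $\Phi$ induces a map of algebras $\Lambda(H_*(\mathrm{LG})^\vee)\to H^*_{CE}(\mathfrak g)^R$. By Proposition 3.2 it commutes with stabilization and is an isomorphism in degrees $\le g-1$. Theorem 4.5 identifies its source, independently of $\mathbf g$. Now tensor with $\mathcal B$ and apply Propositions 5.3 and 5.1. ∎

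This contains Theorem 1.3.

*Proof of Theorem 1.1 and Corollary 1.2.* We evaluate (5) for $X=\{k-1,l-1\}$ with $k<l$. Put $n=k-1$ and $\epsilon=rn-l+2$, so that $1\le\epsilon\le n$.

If all $x_i$ equal $n$, then $a\ge r+1$. The quotient $n-(m-1)/a$ increases with $a$, so its least value is $\epsilon/(r+1)$. This is at most $n/3$, since $r\ge2$. If some $x_i$ equals $l-1$, the quotient is at least $(1+(a-2)n)/a\ge(n+1)/3$. Hence $\alpha=\epsilon/(r+1)$, which proves Theorem 1.1.

All algebras in Corollary 1.2 are of finite type. By Proposition 4.6 the additional factor is trivial exactly when $r\le2$, that is, when $l\le2k-1$. ∎

### 5.3 Sharpness of the range

*Proof of Theorem 1.4.* Put $a=r+1$ and $V=H_{k-1}$, and consider
$$U=s^{-m}\mathrm{Lie}((a))\otimes_{\Sigma_a}V^{\otimes a}\subseteq\mathfrak g .$$
This is an abelian subalgebra, and $sU$ lies in degree $\epsilon$.

Say that an element of $\mathfrak g$ has type $(i,j)$ if it has $i$ factors in $V$ and $j$ factors in $H_{l-1}$. The bracket of types $(i,j)$ and $(i',j')$ has type $(i+i'-1,j+j'-1)$. In $\mathfrak g$, type $(i,0)$ requires $i\ge a$, and type $(i',1)$ requires $i'\ge2$. So no bracket has type $(a,0)$. It follows that $U$ is a $\mathrm{GL}(V)$-equivariant retract of the Lie algebra $\mathfrak g$. Hence $\Lambda(sU)$ is a summand of $H^{CE}_*(\mathfrak g)$.

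Suppose that $ja=2g$. As a representation of $\mathrm{GL}_g$, the space $\Lambda^j(sU)$ is the value on $\mathbb Q^g$ of the Schur functor of
$$P=\mathrm{Ind}_{\Sigma_a\wr\Sigma_j}^{\Sigma_{2g}}\Big(\big(\mathrm{Lie}((a))\otimes\mathrm{sgn}_a^{k-1}\big)^{\otimes j}\otimes\mathrm{sgn}_j^{\epsilon}\Big).$$
By Schur–Weyl duality, the multiplicity of $\det^2$ in $\Lambda^j(sU)$ equals that of the partition $(2^g)$ in $P$. This equals the multiplicity of $(g,g)$ in $P\otimes\mathrm{sgn}_{2g}$.

The sign character restricts to $\mathrm{sgn}_a^{\otimes j}\otimes\mathrm{sgn}_j^a$ on the wreath product, and $\epsilon+a\equiv rk+l+1$ is even. Applying Schur–Weyl duality for $\mathbb Q^2$, the multiplicity is therefore
$$\dim\,\mathrm{Sym}^j(Y)^{\mathrm{SL}_2},\qquad Y=\big(\mathrm{Lie}((a))\otimes\mathrm{sgn}_a^{k}\big)\otimes_{\Sigma_a}(\mathbb Q^2)^{\otimes a}.$$

We check that $\dim Y\ge4$ for $a\ge8$. Let $E$ be two-dimensional and concentrated in degree $k$. Then $Y$ is the kernel of the bracket $E\otimes\mathbb L^{a-1}E\to\mathbb L^aE$. So $\dim Y=2w_{a-1}-w_a$, where by Witt's formula
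$$w_a=\dim\mathbb L^aE=\frac1a\sum_{e\mid a}\mu(e)(-1)^{k(a+a/e)}2^{a/e}.$$
For $a=8,\dots,12$ this gives $\dim Y=6,4,13,12,37$ if $k$ is even, and $6,4,7,24,37$ if $k$ is odd. For $a\ge13$, the estimate $|aw_a-2^a|\le2^{a/2+1}$ gives
$$\dim Y\ge\frac{2^{a/2}}{a-1}\Big(\frac{2^{a/2}}a-5\Big)>4 .$$

The group $\mathrm{SL}_2$ is semisimple of dimension three. So its ring of invariants in $\mathrm{Sym}(Y)$ has transcendence degree at least $\dim Y-3>0$. The powers of a non-constant homogeneous invariant give infinitely many $j$ with $\mathrm{Sym}^j(Y)^{\mathrm{SL}_2}\ne0$. For these, the action of $-1\in\mathrm{SL}_2$ shows that $ja$ is even.

Put $g=ja/2$ and $q=j\epsilon=2\alpha g$. We have shown that $H^q_{CE}(\mathfrak g)^\Gamma$ is strictly larger than $H^q_{CE}(\mathfrak g)^R$. For large $g$ we have $q\le g-2$, since $\alpha<\frac12$. In degree $q$, the map of Theorem 5.4 is then surjective for $g+1$ but not for $g$. So (1) is not surjective. ∎

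## 6 Connected sums of $S^1\times S^l$

Let $l\ge2$, $M=M^{1,l}_{g,1}$ and $A_g=\mathrm{aut}_\partial(M)$. The fundamental group $F=F_g$ of $M$ is free on $x_1,\dots,x_g$. Let $T$ be its Cayley tree.

### 6.1 The first rational homotopy group

Let $P$ be the space of finitely supported rational $1$-cochains on $T$. For vertices or ends $\xi,\xi'$ of $T$, write $\phi(\xi,\xi')$ for the sum of $\phi\in P$ along the geodesic from $\xi$ to $\xi'$. The $\mathbb QF$-module $P$ is free on the cochains $y_i$ dual to the edges $(1,x_i)$.

The boundary components of the universal cover $\tilde M$ are indexed by $F$. Intersecting with arcs between them identifies $\pi_l(M)\otimes\mathbb Q=H_l(\tilde M)$ with $P$. The $y_i$ correspond to the spheres $*\times S^l$, and the boundary sphere corresponds, up to sign, to
$$\omega=\sum_i(1-x_i^{-1})y_i .$$
An element of $A_g$ inducing $\tau\in\mathrm{Aut}(F)$ acts on $P$ by $(\tau\phi)(\tau\xi,\tau\xi')=\phi(\xi,\xi')$. This holds for vertices by naturality of Poincaré duality, and for ends by continuity.

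**Lemma 6.1.** *The map $\pi_0A_g\to\mathrm{Aut}(F)$ is surjective with abelian torsion kernel, and $\pi_j(A_g)\otimes\mathbb Q=0$ for $0<j<l-1$. There is a sign $\eta$, depending only on $l$, such that $\pi_{l-1}(A_g)\otimes\mathbb Q$ is the $\eta$-eigenspace $E_g$ of the flip on $(P\otimes P)_F$. This identification is $\pi_0A_g$-equivariant and commutes with stabilization.*

*Proof.* Use the fiber sequence $A_g\to\mathrm{aut}_*(M)\to\Omega^lM$ and the equivalence $M\simeq\bigvee_gS^1\vee\bigvee_gS^l$.

For $\tau\in\mathrm{Aut}(F)$, the elements $1-\tau(x_i)^{-1}$ form a basis of the augmentation ideal as a right $\mathbb ZF$-module. So there are unique $y_i'\in\pi_l(M)$ with $\omega=\sum_i(1-\tau(x_i)^{-1})y_i'$, and they form a basis. Hence the stabilizer of $\omega$ in $\pi_0\mathrm{aut}_*(M)$ maps isomorphically to $\mathrm{Aut}(F)$.

The Lie algebra $L=\pi_{*+1}(\tilde M)\otimes\mathbb Q$ is free on $P$ in degree $l-1$. For $j\ge1$, the map $\mathrm{aut}_*(M)\to\Omega^lM$ induces on rational $\pi_j$ the map
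$$L_j^{\oplus g}\oplus L_{j+l-1}^{\oplus g}\to L_{j+l-1},\qquad(a_i,b_i)_i\mapsto\sum_i(1-x_i^{-1})b_i\pm\sum_ix_i^{-1}[a_i,y_i].$$
Here $a_i$ and $b_i$ record the variation of $x_i$ and $y_i$. The formula follows from the expression for $\omega$, because the action of $\Omega M$ on a fixed point of $\Omega^lM$ induces the Whitehead product with that point [Whi].

Each $L_n$ is a summand of a tensor power of $P$, so it is a projective $\mathbb QF$-module. The first sum is therefore injective in $(b_i)$, with cokernel $(L_{j+l-1})_F$. The second sum maps onto this cokernel, since $L_{j+l-1}=[L_j,P]$. So the whole map is surjective. For $j=1$ this gives the claim about $\pi_0$. For all $j\ge1$ it gives
$$\pi_j(A_g)\otimes\mathbb Q\cong\Big\{(a_i)\in L_j^{\oplus g}\ \Big|\ \sum_i[a_i,y_i]=0\text{ in }(L_{j+l-1})_F\Big\}.$$
This vanishes for $j<l-1$. For $j=l-1$, the assignment $(a_i)\mapsto\sum_iy_i\otimes a_i$ identifies it with the kernel of the bracket on $(P\otimes P)_F$. That kernel is an eigenspace of the flip. Stabilization appends $a_{g+1}=0$.

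For equivariance, note that a family of self-maps varies every loop in $M$, and so defines a crossed homomorphism $F\to P$ with $x_i\mapsto a_i$. This construction is equivariant. Under our identification, $\phi\otimes\psi$ corresponds to the crossed homomorphism $u\mapsto\sum_{h\in F}(h\phi)(1,u)\,h\psi$, and this formula is equivariant as well. ∎

The Serre spectral sequence of the universal cover of $BA_g$ now gives an exact sequence
$$H_{l+1}(\mathrm{Aut}(F_g))\longrightarrow(E_g)_{\mathrm{Aut}(F_g)}\longrightarrow H_l(BA_g).\tag{6}$$
The first term vanishes in the colimit, by Galatius' theorem that $\mathrm{Aut}(F_g)$ is stably rationally acyclic [Gal]. We will show that the colimit of the middle terms is infinite-dimensional, by constructing invariant functionals.

### 6.2 Elements of large translation length

For $1\neq u\in F$, let $\mathrm{Ax}(u)\subseteq T$ be its axis, $\|u\|$ its translation length and $|u|$ its word length. We use three standard facts [CM, §1].

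- (T1) For every point $p$ we have $\mathrm{dist}(p,up)=\|u\|+2\,\mathrm{dist}(p,\mathrm{Ax}(u))$.
- (T2) If the axes of $u$ and $v$ are disjoint and at distance $\delta$, then $\|uv\|=\|u\|+\|v\|+2\delta$.
- (T3) If $u$ and $v$ do not commute, the nearest-point projection of $\mathrm{Ax}(v)$ to $\mathrm{Ax}(u)$ has diameter less than $\|u\|+\|v\|$. Otherwise a commutator would fix a point.

The next lemma is an elementary substitute for the existence of filling elements; see [CLS] and [KL].

**Lemma 6.2.** *There is $z\in F_2$ such that $\|\theta z\|\ge\max(\|\theta x_1\|,\|\theta x_2\|,\|\theta(x_1x_2)\|)$ for all $g$ and all injective homomorphisms $\theta\colon F_2\to F_g$.*

*Proof.* By iterating, it suffices to dominate two non-trivial elements $u,v$ in this way. If they commute, they are powers of one element and one of them works. Otherwise we take $z=u^{10}v^{10}$.

Omit $\theta$ from the notation. Since $z$ is conjugate to $v^{10}u^{10}$, we may assume $\|u\|\ge\|v\|$. By (T2) we may also assume that the axes share a point $o$. Write $A=\mathrm{Ax}(u)$.

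By (T3), $\mathrm{Ax}(v)$ projects to $A$ within distance $2\|u\|$ of $o$. The lines $v^{\pm10}A$ meet $\mathrm{Ax}(v)$, and they are axes of conjugates of $u$ that do not commute with $u$. So they project within $4\|u\|$ of $o$. Thus $z^{-1}A$ projects within $4\|u\|$ of $o$, and $zA$ projects within $4\|u\|$ of $u^{10}o$.

It follows that every geodesic from $z^{-1}A$ to $zA$ contains $J=[u^4o,u^6o]$. For $p\in J$ we get $p\in[z^{-1}p,zp]$, so $p\in\mathrm{Ax}(z)$ by (T1). Hence $2\|z\|=\mathrm{dist}(z^{-1}p,zp)\ge2\|u\|$. ∎

Fix such a $z$ and write $\lambda_\theta=\|\theta z\|$. By (T2), the axes of $\theta x_1$ and $\theta x_2$ are at distance at most $\lambda_\theta/2$. So by (T1) there is a vertex $o_\theta$ with
$$\mathrm{dist}(o_\theta,\theta(u)o_\theta)\le2|u|\lambda_\theta\qquad\text{for all }u\in F_2.\tag{7}$$
In particular, for fixed $g$ there are only finitely many conjugacy classes of $\theta$ with $\lambda_\theta$ below a given bound. This has two consequences.

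- The element $z$ lies in no proper free factor of $F_2$. Otherwise, raising a complementary generator to different powers would give infinitely many non-conjugate $\theta$ fixing $z$.
- The group $G_z=\{\theta\in\mathrm{Aut}(F_2)\mid\theta z=z^{\pm1}\}$ has finite image in $\mathrm{Out}(F_2)$. As the centralizer of $z$ is cyclic, the conjugations by powers of $z$ have finite index in $G_z$.

### 6.3 Invariant functionals

*Proof of Theorem 1.5.* Choose four distinct elements $a_1,\dots,a_4$ of the form $x_1^jx_2^j$ with $j\ge1$ that do not commute with $z$. Let $\xi_i$ be the attracting end of $a_i$. Its stabilizer in $F_2$ is generated by $a_i$, and the $a_i$ have different divisibilities in the abelianization. So the $\xi_i$ lie in different $\mathrm{Aut}(F_2)$-orbits.

Let $g\ge2$, and let $\Theta$ be the set of restrictions to $F_2$ of automorphisms of $F_g$. For $\theta\in\Theta$ and $N\ge1$, consider the oriented lines
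$$\gamma_\theta=(\theta\xi_1,\theta\xi_2),\qquad\gamma'_\theta=\theta(z)^N(\theta\xi_3,\theta\xi_4).$$

Let $o'_\theta$ be the projection of $o_\theta$ to $\mathrm{Ax}(\theta z)$. By (7), (T1) and (T3) there is an integer $C$, independent of $g$ and $\theta$, such that each $\mathrm{Ax}(\theta a_i)$ projects to $\mathrm{Ax}(\theta z)$ within $C\lambda_\theta$ of $o'_\theta$. Hence for $N>2C$, every geodesic from $\gamma_\theta$ to $\gamma'_\theta$ runs through the oriented segment
$$J_\theta=[\theta(z)^Co'_\theta,\ \theta(z)^{N-C}o'_\theta]\subseteq\mathrm{Ax}(\theta z),$$
which has length $(N-2C)\lambda_\theta$.

*The functionals.* For $N>2C$ define
$$\mu_N(\phi\otimes\psi)=\sum_{\theta\in\Theta}\phi(\gamma_\theta)\,\psi(\gamma'_\theta).$$
Suppose that $\phi$ and $\psi$ are supported in the ball $B$ of radius $\rho$ about $1$. A non-zero term forces $J_\theta\subseteq B$. This bounds $\lambda_\theta$, and also $\mathrm{dist}(1,o_\theta)$, since $\mathrm{dist}(o_\theta,o'_\theta)\le|z|\lambda_\theta$. By (7) it therefore bounds the word lengths of $\theta x_1$ and $\theta x_2$. So the sum is finite. Moreover, for every $g$,
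$$\mu_N(\phi\otimes\psi)=0\qquad\text{if }N>2C+2\rho.\tag{8}$$

Conjugating $\theta$ by $h\in F$ translates both lines by $h$. So $\mu_N$ descends to $(P\otimes P)_F$. It is $\mathrm{Aut}(F)$-invariant because that group permutes $\Theta$.

*The test elements.* The set $O=\bigcup_iG_z\xi_i$ of ends of $F_2$ is a finite union of $\langle z\rangle$-orbits. It accumulates only at the two ends of $\mathrm{Ax}(z)$, and none of the $\xi_i$ is one of these. So there is an edge of the tree of $F_2$ that separates $\xi_1$ from all other points of $O$. Let $\phi$ be its dual cochain, with the edge oriented away from $\xi_1$. Define $\psi$ in the same way for $\xi_3$, and set
$$b_N=\phi\otimes z^N\psi+\eta\,z^N\psi\otimes\phi\in E_2 .$$
We claim that there is an $N_0$, independent of $g$, such that $\mu_N(b_N)>0$ for all $N\ge N_0$.

Let $B$ be a ball of radius $\rho$ about $1$ containing both edges. If $\theta$ contributes to $\mu_N(\phi\otimes z^N\psi)$, then $J_\theta$ lies on a geodesic from $B$ to $z^NB$. For large $N$, this geodesic runs forward along $\mathrm{Ax}(z)$, apart from two end pieces of length at most $\rho+|z|$. So the axes of $z$ and $\theta z$ share, with the same direction, a segment of length at least
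$$(N-2C)\lambda_\theta-2\rho-2|z| .$$
Since $\lambda_\theta\ge1$, this exceeds $\lambda_\theta+\|z\|$ once $N\ge N_0$, for an $N_0$ independent of $\theta$ and $g$.

By (T3), $z$ and $\theta z$ are then positive powers of a common element. As $\theta$ extends to an automorphism, it preserves the maximal exponent of a root, so $\theta z=z$. By Kurosh's theorem, $F_2\cap\theta F_2$ is a free factor of both $F_2$ and $\theta F_2$. It contains $z=\theta z$, so it equals both. Thus $\theta\in G_z$. In the same way, any $\theta$ contributing to $\mu_N(z^N\psi\otimes\phi)$ satisfies $\theta z=z^{-1}$ and lies in $G_z$.

For $\theta\in G_z$, both ends of $\gamma'_\theta$ lie in $G_z\xi_3\cup G_z\xi_4$. Hence $\phi(\gamma'_\theta)=0$, and so $\mu_N(z^N\psi\otimes\phi)=0$. On the other hand,
$$\mu_N(\phi\otimes z^N\psi)=\sum_{\theta\in G_z,\ \theta z=z}\phi(\theta\xi_1,\theta\xi_2)\,\psi(\theta\xi_3,\theta\xi_4).$$
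This counts the automorphisms of $F_2$ that fix $z$, $\xi_1$ and $\xi_3$. The identity is one of them, so the claim follows.

*Conclusion.* By (8) we can choose $N_0\le N_1<N_2<\cdots$, independently of $g$, such that $\mu_{N_j}(b_{N_i})=0$ for $j>i$. The matrix $(\mu_{N_j}(b_{N_i}))$ is then triangular with non-zero diagonal. So the $b_{N_i}$ are linearly independent in $(E_g)_{\mathrm{Aut}(F_g)}$ for every $g\ge2$, and hence in the colimit. By (6) and Galatius' theorem they remain independent in $\mathrm{colim}_g\,H_l(BA_g)$. ∎
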